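# Long Projective Prewellorderings with All Sets in $L(\mathbb R)$ Regular

Claude

*Autonomous unpublished manuscript*

This note shows that the classical regularity properties place no bound on the projective ordinals. Call a set of reals *regular* if it is Lebesgue measurable and has the Baire, perfect set and Ramsey properties.

**Theorem.** *Assume $V=L$. Let $\lambda$ be the least inaccessible cardinal and let $\kappa>\lambda$ be a regular cardinal. There is a set-generic extension in which $\omega_1=\lambda$, the cardinals above $\lambda$ are preserved, $2^{\aleph_0}=\kappa$, and:*

*(a) Every set of reals in $L(\mathbb R)$ is regular.*

*(b) There is a $\boldsymbol\Delta^1_3$ prewellordering of the reals of length $\kappa$.*

*(c) There is a lightface $\Pi^1_2$ wellfounded relation on the reals of rank at least $\kappa$.*

Harrington [77] forced arbitrarily long $\boldsymbol\Pi^1_2$ wellorderings. Friedman [94], answering a question of Harrington, obtained one of length $\aleph_{1000}$ in a model where the $\boldsymbol\Sigma^1_2$ sets have the perfect set property. Once all projective sets are regular, projective wellorderings are countable, so what remains of the question concerns prewellorderings.

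Let $\boldsymbol\delta^1_n$ be the supremum of the lengths of the $\boldsymbol\Delta^1_n$ prewellorderings of the reals, and let $\Theta$ be the corresponding supremum for $L(\mathbb R)$. In the model of Solovay [70], $\Theta=\omega_2$. As far as I know, the largest values previously obtained together with regularity are those in the models of Woodin [99], where $\boldsymbol\delta^1_2=\omega_2$ and $\Theta=\omega_3$. Determinacy in $L(\mathbb R)$ implies $\boldsymbol\delta^1_n<\aleph_\omega$ for all $n$, by work of Martin and Jackson (see Andretta–Motto Ros [22], Corollary 4.13). The Theorem shows that no such bound follows from regularity. Its level in the hierarchy is optimal, since $\boldsymbol\Sigma^1_2$ wellfounded relations have rank less than $\omega_2$ by the Kunen–Martin theorem.

The proof uses Jensen coding (Beller–Jensen–Welch [82]), the localization trick of David [82], and the diagonal supports of Friedman [94]. The use of dominating functions at singular cardinals is in the spirit of Friedman [97]. Friedman–Schrittesser [20] combined Jensen coding with measurability, by a different method.

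In Friedman [94] the upper part of the generic determines the coding reals, which therefore form a thin set. Here the upper part adds no reals, and each ordinal below $\kappa$ acquires many codes. David's trick is applied to *pairs* of codes, so that their order can be read off in countable models. We give the coding in full, in a short form whose entries are theories of Skolem hulls.

Two consequences follow.

**Corollary 1.** *The theory ZFC + "every set of reals in $L(\mathbb R)$ is regular" + $\boldsymbol\delta^1_3>\aleph_{1000}$ is equiconsistent with an inaccessible cardinal. The same holds with $\aleph_{\omega+1}$ in place of $\aleph_{1000}$.*

*Proof.* Take $\kappa=\lambda^{+999}$ or $\kappa=\lambda^{+(\omega+1)}$. Conversely, by Specker's theorem the perfect set property for $\boldsymbol\Pi^1_1$ sets makes $\omega_1$ inaccessible in $L$. $\dashv$

**Corollary 2.** *If an inaccessible is consistent, then so is ZF + DC + "every set of reals is regular" + $\Theta=\aleph_{1000}$. More generally, $\Theta$ can be $\kappa^+$ for any $\kappa$ as in the Theorem.*

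## The Proof.

We begin in $L$. A *level* is an infinite cardinal below $\lambda$. Put $\theta=\kappa^+$, and let $\operatorname{Hull}(Y)$ be the set of elements definable in $L_\theta$ from parameters in $Y$. The theory $ZF^-$ is ZF without Power Set, with Collection. We use condensation freely. In particular, if $\delta$ is a cardinal of $L_{\eta'}$ and $\delta\le\eta\le\eta'$, then $L_\eta$ and $L_{\eta'}$ have the same cardinals below $\delta$.

For each $\gamma<\kappa$ and each level $\beta$ we shall add a sequence $z_{\gamma,\beta}$ of length $\beta^+$. It will determine $z_{\gamma,\delta}$ for all $\delta>\beta$. The order of two indices will be visible in the first entries of their sequences at all large levels.

**Tokens and strings.** Let $\alpha$ be an infinite ordinal. Suppose that $H=L_\sigma\models ZF^-$, that $\alpha$ is a cardinal of $H$ with a successor $\nu$ in $H$, and that every element of $H$ is definable from ordinals below $\alpha$ and a parameter $x=(s,\gamma,w)$. Here $\gamma$ is an ordinal and $s$ is an array of functions $s_{\varepsilon,\beta}$ indexed by a set of pairs of ordinals. Then
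$$t=\{(\varphi,\vec a):\vec a\in\alpha^{<\omega},\ H\models\varphi(x,\vec a)\}$$
is called an *$\alpha$-token*. It determines $H$ and $x$, so we may define
$$\nu(t)=\nu,\qquad \operatorname{ind}(t)=\gamma,\qquad \operatorname{rep}(t)=s_{\gamma,\nu},\qquad \operatorname{list}(t)=\{s_{\varepsilon,\alpha}:(\varepsilon,\alpha)\in\operatorname{dom}s\},$$
with $\operatorname{rep}(t)=\emptyset$ if $s_{\gamma,\nu}$ is undefined. Write $t\restriction\beta$ for $t\cap(\omega\times\beta^{<\omega})$. Being a token is a $\Delta_1$ property. Every token belongs to $L$, and if $\alpha$ is a level then $\nu(t)<\alpha^+$.

An *$\alpha$-string* is a function $s$ whose values are $\alpha$-tokens and whose domain is $\{\xi_i:i<j\}$, where $\langle\xi_i:i\le j\rangle$ is increasing and continuous, $\xi_0=\alpha$, and $\xi_{i+1}=\nu(s(\xi_i))$. Its *length* is $|s|=\xi_j$. For $\xi_i\le\xi<\xi_{i+1}$ write $s[\xi]=s(\xi_i)$. For $\alpha$-strings $s,s'$ we say:

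- $s$ *lists* $s'$ if they have the same domain and $s'\restriction\xi\in\operatorname{list}(s(\xi))$ for every $\xi$ in it;
- $s$ *precedes* $s'$ if both are nonempty and $\operatorname{ind}(s(\alpha))<\operatorname{ind}(s'(\alpha))$.

**Decoding.** The next two definitions make sense in any $L_\eta\models ZF^-$.

For $\delta^+\le\xi<\delta^{++}$, let $e_\xi$ be the $<_L$-least bijection from $\delta^+$ onto $\xi$. A $\delta$-token $t$ *reports $\tau$ at $\xi$* if the value of $\operatorname{rep}(t)$ at the order type of $e_\xi[\nu(t)]$ is $\tau\restriction\nu(t)$.

For $\beta$ a singular cardinal and $\beta\le\xi<\beta^+$, let $\mu(\beta,\xi)$ be the least $\mu>\xi$ such that $L_\mu\models ZF^-+{}$"$\beta$ is singular and $|\xi|\le\beta$". Then $\mu(\beta,\xi)<\beta^+$. Consider the functions $f$ on the infinite cardinals $\delta<\beta$ with $\delta\le f(\delta)<\delta^+$. Only $\beta$ of them lie in $L_{\mu(\beta,\xi)}$, so there is one that eventually dominates all those. Let $f_{\beta,\xi}$ be the $<_L$-least such function.

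Call $M=L_\eta$ *suitable* if $M\models ZF^-+{}$"there is no inaccessible cardinal". An *$M$-level* is an infinite cardinal of $M$ that has a successor in $M$. An $\alpha$-string $s$ is *full in $M$* if $\alpha$ is an $M$-level, $|s|=(\alpha^+)^M$, and $\operatorname{dom}s$ has no largest element. We do not require $s\in M$.

The *run* from such an $s$ in $M$ tries to produce full strings $s_\beta$ at the $M$-levels $\beta\ge\alpha$, starting with $s_\alpha=s$. Given the earlier strings, it builds $s_\beta$ one token at a time. At position $\xi<(\beta^+)^M$ it looks for a set $\tau\subseteq\omega\times\beta^{<\omega}$ as follows, with cardinals, $e_\xi$ and $f_{\beta,\xi}$ taken in $M$.

- If $\beta=\delta^+$, all tokens of $s_\delta$ from some position on report $\tau$ at $\xi$.
- If $\beta$ is singular, $\tau\restriction\delta=s_\delta[f_{\beta,\xi}(\delta)]$ for all sufficiently large cardinals $\delta<\beta$.

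There is at most one such $\tau$. The run *fails* if there is none, or if $\tau$ is not a $\beta$-token with $\nu(\tau)>\xi$. It *halts*, without failing, if $\tau$ is a $\beta$-token with $\nu(\tau)\ge(\beta^+)^M$. Otherwise it sets $s_\beta(\xi)=\tau$ and continues. The run is a $\Delta_1$ function of $M$ and $s$. Once $s_\beta$ has been produced, the rest of the run is the run from $s_\beta$.

Let $s,s'$ be $\alpha$-strings that are full in $M$. The pair $(s,s')$ is *listed in $M$* if $s_\beta$ lists $s'_\beta$ whenever both runs produce a full $\beta$-string. It is *ordered in $M$* if $s_\beta$ precedes $s'_\beta$ for all such $\beta$.

**The forcing.** Let $\alpha$ be $\omega$ or a successor level. A condition in $\mathcal P^\alpha$ specifies, for each level $\beta\ge\alpha$, a support $d_\beta\subseteq\kappa$, $\beta$-strings $s_{\gamma,\beta}$ for $\gamma\in d_\beta$, and sets $u_\beta,E_\beta$, subject to the following.

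1. We have $0\in d_\beta$ and $|d_\beta|\le\beta$. The $d_\beta$ increase with $\beta$ and are continuous at singular levels. The strings at level $\beta$ have a common domain $c_\beta$ and length $\ell_\beta<\beta^+$. The set $u_\beta\subseteq d_\beta\times c_{\beta^+}$ has size at most $\beta$. The $E_\beta$ increase with $\beta$ and consist of pairs $\gamma<\gamma'$ from $d_\beta$. From some level on, $d_\beta$ and $E_\beta$ are constant and $c_\beta$ is empty.

2. The string $s_{0,\beta}$ lists each $s_{\gamma,\beta}$. If $(\gamma,\gamma')\in E_\beta$ and $c_\beta\ne\emptyset$, then $s_{\gamma,\beta}$ precedes $s_{\gamma',\beta}$.

3. If $\beta$ is singular, then $\ell_\delta\le f_{\beta,\ell_\beta}(\delta)$ for all large levels $\delta<\beta$. Also, for each $\gamma\in d_\beta$ and $\xi\in c_\beta$,
$$s_{\gamma,\beta}(\xi)\restriction\delta=s_{\gamma,\delta}[f_{\beta,\xi}(\delta)]\quad\text{for all large levels }\delta<\beta.$$

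4. Suppose that $M$ is suitable, $\beta$ is an $M$-level, and $\xi=(\beta^+)^M$ is a limit point of $c_\beta$. Then for $\gamma\in d_\beta$ the run from $s_{\gamma,\beta}\restriction\xi$ in $M$ does not fail, and $(s_{0,\beta}\restriction\xi,s_{\gamma,\beta}\restriction\xi)$ is listed in $M$. For $(\gamma,\gamma')\in E_\beta$, the pair $(s_{\gamma,\beta}\restriction\xi,s_{\gamma',\beta}\restriction\xi)$ is ordered in $M$.

We put $q\le p$ if at every level the sets $d,u,E$ of $q$ contain those of $p$, the strings of $q$ end-extend those of $p$, and the restraints of $p$ are obeyed. The last requirement means that for $(\gamma,\xi)\in u^p_\beta$, every token of $s^q_{\gamma,\beta}$ at a position $\ge\ell^p_\beta$ reports $s^p_{\gamma,\beta^+}(\xi)$ at $\xi$.

Each $\mathcal P^\alpha$ is a subset of $L_\kappa$ and is definable in $L_\theta$ from $\alpha$. Our forcing is $\mathcal P=\mathcal P^\omega$.

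The first lemma will be applied both to the generic filter and to the collapse of a descending sequence. Let $N$ be $L_\theta$ or the transitive collapse of an elementary submodel of it. Let $\Gamma$ be a directed subset of $(\mathcal P^\alpha)^N$, not necessarily in $N$. Write $d_\delta,c_\delta,E_\delta,z_{\gamma,\delta}$ for the unions of the corresponding parts of its members. For a level $\beta\ge\alpha$ of $N$, call $\Gamma$ *complete from $\beta$* if at each level $\delta\ge\beta$ of $N$ the set $c_\delta$ is cofinal in $(\delta^+)^N$ and each pair in $d_\delta\times c_{\delta^+}$ lies in $u^p_\delta$ for some $p\in\Gamma$.

**Lemma 1.** *Let $\Gamma$ be complete from $\beta$, and let $M\subseteq N$ be suitable with $(\beta^+)^M=(\beta^+)^N$. For $\gamma\in d_\beta$, the run from $z_{\gamma,\beta}$ in $M$ does not fail, and it produces $z_{\gamma,\delta}$ at every $M$-level $\delta\ge\beta$ such that $(\delta^+)^M$ is a cardinal of $N$. The pair $(z_{0,\beta},z_{\gamma,\beta})$ is listed in $M$. For $(\gamma,\gamma')\in E_\beta$, the pair $(z_{\gamma,\beta},z_{\gamma',\beta})$ is ordered in $M$.*

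*Proof.* Suitability implies that $M$ has height at most $\lambda^N$, so $M\in N$. At level $\beta$ the assertions follow from (2).

Let $\delta>\beta$ be an $M$-level. Suppose that at all earlier levels $M$ has the same successors as $N$ and the runs have produced the strings of $\Gamma$. Then $M$ and $N$ have the same cardinals up to $\delta$, so they agree on $e_\xi$ or $f_{\delta,\xi}$ for $\xi<(\delta^+)^M$. At each position $\xi\in c_\delta$ below $(\delta^+)^M$, the run from $z_{\gamma,\beta}$ therefore finds $z_{\gamma,\delta}(\xi)$. This follows from the restraints if $\delta$ is a successor, and from (3) if $\delta$ is singular.

If $(\delta^+)^M=(\delta^+)^N$, the run produces $z_{\gamma,\delta}$, and (2) gives the assertions at this level. Otherwise put $\xi=(\delta^+)^M$. If $\xi$ is not a limit point of $c_\delta$, all the runs halt at level $\delta$. If it is, they produce the strings $z_{\gamma,\delta}\restriction\xi$ and continue from these. Now apply (4), inside $N$, to a member of $\Gamma$ with $\ell_\delta\ge\xi$ that contains the relevant indices and pair. $\dashv$

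We next describe how to extend a condition at many levels at once. Given $q\in\mathcal P^\alpha$, choose a successor level $\zeta>\alpha$ from which $d^q$ and $E^q$ are constant and $c^q$ is empty. Let $w\in L_\theta$ be any finite tuple with $q$ and $\zeta$ among its entries. For levels $\beta$ with $\alpha\le\beta\le\zeta$, put $X_\beta=\operatorname{Hull}(\beta\cup\{w\})$.

Note that $\beta\in X_\beta$. Otherwise $\beta^*=\min(X_\beta\setminus\beta)\le\zeta$ would satisfy $X_\beta\cap\beta^*=\beta$. By elementarity $\beta^*$ would be a regular limit cardinal, contrary to the choice of $\lambda$. Hence $\nu_\beta=X_\beta\cap\beta^+$ is an ordinal, the collapse of $X_\beta$ fixes $X_\beta\cap L_{\beta^+}$ pointwise, and every member of $X_\beta$ of size at most $\beta$ is a subset of $X_\beta$.

Define $r=q[w]$ as follows. Put $d^r_\beta=X_{\min(\beta,\zeta)}\cap\kappa$ and $E^r=E^q$. Give each $\gamma\in d^r_\beta\setminus d^q_\beta$ a copy of $s^q_{0,\beta}$. Then, for $\beta<\zeta$ and $\gamma\in d^r_\beta$, append to the string of $\gamma$ the token
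$$t_{\gamma,\beta}=\{(\varphi,\vec a):\vec a\in\beta^{<\omega},\ L_\theta\models\varphi((s^q,\gamma,w),\vec a)\}.$$
Finally put $u^r_\beta=X_\beta\cap(\kappa\times c^q_{\beta^+})$ for $\beta<\zeta$, and $u^r_\beta=\emptyset$ otherwise.

**Lemma 2.** *$r$ is a condition extending $q$. For $\alpha\le\beta<\zeta$ we have $\ell^r_\beta=\nu_\beta$ and $\operatorname{list}(t_{0,\beta})=\{s^q_{\gamma,\beta}:\gamma\in d^q_\beta\}$.*

*Proof.* Let $\pi:X_\beta\to H_\beta$ be the collapse. The token $t_{\gamma,\beta}$ is the one given by $H_\beta$ and $\pi(s^q,\gamma,w)$. So $\nu(t_{\gamma,\beta})=\nu_\beta>\ell^q_\beta$, its index is $\pi(\gamma)$, and its list is as stated. This gives (1) and (2). For (4), no new limit points have been created, and below the old length each new string is a copy of $s^q_{0,\beta}$.

If $(\gamma,\xi)\in u^q_\beta$, then $\gamma$, $\xi$ and $\tau=s^q_{\gamma,\beta^+}(\xi)$ belong to $X_\beta$. Now $\pi(\xi)$ is the order type of $e_\xi[\nu_\beta]$, $\pi(\tau)=\tau\restriction\nu_\beta$, and $\operatorname{rep}(t_{\gamma,\beta})=\pi(s^q_{\gamma,\beta^+})$. So the restraints are obeyed.

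It remains to check (3), which is trivial above $\zeta$. Let $\beta<\zeta$ be singular. The ordinal $\nu_\beta$ is a cardinal of $H_\beta$ but not of $L_{\mu(\beta,\nu_\beta)}$, so the latter model has $H_\beta$ as an element. It can therefore compute the function $\delta\mapsto\nu_\delta$ for $\alpha\le\delta<\beta$. This gives the first clause.

At old positions the second clause is inherited from $q$. Indeed, an index in $d^q_\beta$ lies in $d^q_\delta$ for large $\delta<\beta$, and any other index in $d^r_\beta$ has received copies of the strings of $0$ at $\beta$ and at all large $\delta<\beta$. At the new position $\xi=\ell^q_\beta$, both $\gamma$ and $f_{\beta,\xi}$ belong to $X_\delta$ for large $\delta<\beta$. By (3) for $q$ we then have $\ell^q_\delta\le f_{\beta,\xi}(\delta)<\nu_\delta$. Hence $s^r_{\gamma,\delta}[f_{\beta,\xi}(\delta)]=t_{\gamma,\delta}=t_{\gamma,\beta}\restriction\delta$. $\dashv$

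**Lemma 3.** *Let $p_0\in\mathcal P^\alpha$, and let $F:\alpha\times\mathcal P^\alpha\to\mathcal P^\alpha$ satisfy $F(i,q)\le q$. There is a descending sequence $\langle p_i:i\le\alpha\rangle$ such that $p_{i+1}\le F(i,p_i)$ and, for limit $j$, $p_j$ is the componentwise union of the earlier conditions. In particular, $\mathcal P^\alpha$ adds no new $\alpha$-sequences of ordinals.*

*Proof.* Put $y=(p_0,F)\in L_\theta$. Let $\langle\sigma_i:i\le\alpha\rangle$ enumerate the first ordinals $\sigma$ with $y\in L_\sigma\prec L_\theta$. For levels $\beta\ge\alpha$ put
$$X^i_\beta=\operatorname{Hull}(\beta\cup\{y,\sigma_i\}).$$
Given $p_i$, let $q_i=F(i,p_i)$. Let $\zeta_i$ be the least successor level that can serve as $\zeta$ for $q_i$ and exceeds $\sup(X^k_{\zeta_k}\cap\lambda)$ for all $k<i$. Put $p_{i+1}=q_i[(q_i,\zeta_i,y,\sigma_i)]$.

The earlier hulls and tokens can be computed using $L_{\sigma_i}$ in place of $L_\theta$. So the construction up to $q_i$ and $\zeta_i$ is definable from $y$ and $\sigma_i$, and the hulls used to form $p_{i+1}$ are exactly the $X^i_\beta$. These increase with $i$, and $p_i\in X^i_\beta$.

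Let $j\le\alpha$ be a limit. We must show that the union $p_j$ is a condition; it then clearly extends the earlier ones. Clauses (1) and (2), and the second clause of (3), are immediate. Put $\zeta=\sup_{i<j}\zeta_i$ and $X_\beta=\bigcup_{i<j}X^i_\beta$, and let $\pi_\beta:X_\beta\to N_\beta$ be the collapse. The strings of $p_j$ are empty from level $\zeta$ on. For $\beta<\zeta$ we have $d_\beta=X_\beta\cap\kappa$ and $\ell_\beta=X_\beta\cap\beta^+=(\beta^+)^{N_\beta}$. Also $X_\zeta\cap\lambda=\zeta$, so $\zeta$ is regular in $N_\zeta$.

By elementarity, the ordinals $\pi_\beta(\sigma_i)$, $i<j$, are exactly those $\sigma$ with $\pi_\beta(y)\in L_\sigma\prec N_\beta$. Together with $\beta\cup\{\pi_\beta(y)\}$ they generate $N_\beta$. Consequently:

$(*)$ For $\alpha\le\beta\le\zeta$, any $L_\mu\models ZF^-$ with $N_\beta\in L_\mu$ satisfies $|N_\beta|=\beta$ and contains the function $\delta\mapsto\ell_\delta$ for $\alpha\le\delta<\beta$.

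If $\beta\le\zeta$ is singular, then $N_\beta\in L_{\mu(\beta,\ell_\beta)}$. For $\beta<\zeta$ this is because $\ell_\beta$ is a cardinal of $N_\beta$, and for $\beta=\zeta$ it is because $\zeta$ is regular in $N_\zeta$. So $(*)$ gives the first clause of (3), which is trivial above $\zeta$.

In (4), the only new case is $\beta<\zeta$ and $(\beta^+)^M=\ell_\beta$. By $(*)$ we have $N_\beta\notin M$, so $M\subseteq N_\beta$. We claim that $\Gamma=\{\pi_\beta(p_i):i<j\}$ is complete from $\beta$ over $N_\beta$.

Let $\delta\ge\beta$ be a level in $X_\beta$. For all large $i<j$ we have $\delta<\zeta_i$, and $X^i_\beta\subseteq X^i_\delta$. So the length of $p_{i+1}$ at level $\delta$ exceeds every member of $X^i_\beta\cap\delta^+$. Likewise, its restraint at that level contains every pair in $X^i_\beta\cap(\kappa\times c^{p_i}_{\delta^+})$. This proves the claim.

The map $\pi_\beta$ fixes the strings of each $p_i$ at level $\beta$, and its domain includes $d_\beta$ and $E_\beta$. Thus Lemma 1 gives (4). $\dashv$

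Let $G$ be $\mathcal P$-generic. Any given ordinals below $\kappa$ can be put into the tuple $w$ of Lemma 2. So $G$ is complete from $\omega$, and it yields strings $z_{\gamma,\beta}$ of length $\beta^+$ for all $\gamma<\kappa$ and all levels $\beta$. A pair $\gamma<\gamma'$ from the support can be added to $E_\beta$ at all sufficiently high levels, where the strings are still empty. Hence each such pair belongs to some $E_\beta$ of the generic.

For a successor level $\beta$, restriction to the levels $\ge\beta$ is a projection from $\mathcal P$ to $\mathcal P^\beta$. Indeed, replacing the upper part of a condition by a stronger one preserves (1)–(4). Let $G^\beta$ be the induced generic and put $W_\beta=L[G^\beta]$. Let $\mathcal Q_\beta$ be the quotient forcing, consisting of the conditions whose upper part lies in $G^\beta$.

**Lemma 4.** *$\mathcal Q_\beta$ is $\beta^+$-Knaster in $W_\beta$. The forcing $\mathcal P$ has the $\lambda^+$-cc and preserves cofinalities.*

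*Proof.* Write $\beta=\delta^+$. By Lemma 3, $\beta^\delta=\beta$ in $W_\beta$, and $\beta^+$ is regular there. Given $\beta^+$ conditions, thin them out so that their supports at level $\delta$ form a $\Delta$-system. Thin further so that, at each level below $\beta$, they agree on which members of the root are in the support and on the strings of those members. There are only $\beta$ possibilities for these data. Since $0$ is in the root, the domains of the strings agree too.

For any two of these conditions, take the union of their lower parts and a common extension in $G^\beta$ of their upper parts. Below $\beta$, each instance of (2)–(4) concerns indices from just one of the two conditions, and no tokens have been added. So the result is a common extension.

The same argument, applied to the total supports, shows that $\mathcal P$ has the $\lambda^+$-cc.

Finally, suppose that a regular cardinal $\delta\le\lambda$ acquires cofinality $\beta<\delta$. By Lemma 3, $\beta\ne\omega$, so $\beta$ is a successor level. But $\mathcal P^\beta$ adds no $\beta$-sequences and $\mathcal Q_\beta$ has the $\beta^+$-cc, a contradiction. $\dashv$

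Let $g$ be $\operatorname{Col}(\omega,{<}\lambda)$-generic over $L[G]$. Our model is $V^*=L[G][g]$. There $\omega_1=\lambda$ and the larger cardinals are preserved. Counting names gives $2^{\aleph_0}\le\kappa^\lambda=\kappa$, and equality will follow from (b). Every hereditarily countable set of $V^*$ belongs to some $L[G][g\restriction\beta]$ with $\beta<\lambda$.

The next lemma is an instance of the usual argument that a generic Kurepa tree has no unintended branches.

**Lemma 5.** *Let $\beta$ be a successor level, and let $x\in L[G][g\restriction\beta]$ be a $\beta$-string listed by $z_{0,\beta}$. Then $x=z_{\gamma,\beta}$ for some $\gamma<\kappa$.*

*Proof.* The proper initial segments of $x$ are in $L$. We first show that $x\in W_\beta$. The model $L[G][g\restriction\beta]$ is an extension of $W_\beta$ by $\mathcal Q_\beta\times\operatorname{Col}(\omega,{<}\beta)$, whose square has the $\beta^+$-cc by Lemma 4.

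Suppose some condition forces that $\dot x$ is new and that its proper initial segments are old. For each $\xi<\beta^+$, choose two extensions of it that decide $\dot x\restriction\xi$ in the same way and some $\dot x\restriction\xi'$ in different ways. Take $\beta^+$ ordinals $\xi$, each larger than the ordinals $\xi'$ attached to the earlier ones. The corresponding pairs form an antichain in the square, which is impossible.

Now suppose $p_0\in\mathcal P^\beta$ forces that $\dot x$ is listed by $z_{0,\beta}$ and differs from every $z_{\gamma,\beta}$. Given $q\le p_0$, there are at most $\beta$ indices in $d^q_\beta$, and $\beta^+$ remains regular. So we can choose $F(i,q)\le q$ forcing that, for every $\gamma\in d^q_\beta$, the strings $\dot x$ and $z_{\gamma,\beta}$ differ below $\ell^{F(i,q)}_\beta$.

Take $p_\omega$ from Lemma 3 and let $r=p_\omega[w]$ be as in Lemma 2. The list of the new token $t_{0,\beta}$ consists of the strings of $p_\omega$ at level $\beta$. So $r$ forces that $\dot x\restriction\ell^{p_\omega}_\beta$ is one of these strings. Each of their indices lies in $d^{p_n}_\beta$ for some $n<\omega$, and this contradicts the choice of $F$. $\dashv$

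**Proof of (b) and (c).** Work in $V^*$. Levels and their successors are still those of $L$. Recall that $\Sigma_n$ definability over the hereditarily countable sets corresponds to $\Sigma^1_{n+1}$ definability in the codes.

Let $C$ be the set of $\omega$-strings $x$ of length $\omega_1^L$ such that the run from $x$ does not fail in any countable suitable $M$ in which $x$ is full. The length requirement just says that $|x|$ is an uncountable cardinal of $L$, so $C$ is $\Pi_1$.

For $x\in C$ and a level $\beta$, the run from $x$ in $M=L_{\beta^{++}}$ cannot halt, because $\nu(t)<\delta^+$ for every token $t$ at a level $\delta$. It therefore produces a string $x_\beta$ of length $\beta^+$. The same string is produced in any suitable $M$ with $(\beta^+)^M=\beta^+$. Thus $v=x_\beta$ holds just when some run from $x$ produces $v$ at $\beta$ and $|v|$ is a cardinal of $L$. This relation is $\Sigma_2$.

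For $x,y\in C$ define
$$x\prec y\iff\text{for some level }\beta,\ (x_\beta,y_\beta)\text{ is ordered in every countable suitable }M\text{ in which these strings are full.}$$
This is $\Sigma_2$ without parameters. If $x\prec y$, then $\operatorname{ind}(x_\delta(\delta))<\operatorname{ind}(y_\delta(\delta))$ for all sufficiently large levels $\delta$. Since $\lambda$ has uncountable cofinality, $\prec$ is wellfounded.

Put $z_\gamma=z_{\gamma,\omega}$. By Lemma 1, applied to $G$ and $L_\theta$, we have $z_\gamma\in C$, $(z_\gamma)_\beta=z_{\gamma,\beta}$, and $z_\gamma\prec z_{\gamma'}$ whenever $\gamma<\gamma'$. So $\prec$ induces a lightface $\Sigma^1_3$ wellfounded relation on reals of rank at least $\kappa$.

Write this relation as $\exists u\,R(a,b,u)$ with $R\in\Pi^1_2$. Consider the finite sequences $(a_0,u_1,a_1,\dots,u_n,a_n)$ satisfying $R(a_{i+1},a_i,u_{i+1})$ for all $i<n$, ordered by reverse proper extension. They form a $\Pi^1_2$ wellfounded relation of rank at least $\kappa$. This proves (c).

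Let $C^*$ consist of those $x\in C$ such that $(z_0,x)$ is listed in every countable suitable $M$ in which $x$ is full. This set is $\Pi_1$ in the parameter $z_0$, and by Lemma 1 it contains each $z_\gamma$.

Given $x\in C^*$, choose a successor level $\beta$ with $x\in L[G][g\restriction\beta]$. Then $x_\beta$ lies in the same model and is listed by $z_{0,\beta}$. By Lemma 5, $x_\beta=z_{\gamma,\beta}$ for some $\gamma$, and hence $x_\delta=z_{\gamma,\delta}$ for all $\delta\ge\beta$. Only one $\gamma$ can satisfy this for all large $\delta$; call it $\gamma(x)$. For $x,y\in C^*$ we now have
$$\gamma(x)<\gamma(y)\iff x\prec y,\qquad\qquad\gamma(x)=\gamma(y)\iff\exists\beta\,(x_\beta=y_\beta).$$
Both relations are $\Sigma_2$, so by trichotomy both are $\Delta_2$ on $C^*$. Give rank $1+\gamma(x)$ to each real coding an $x\in C^*$, and rank $0$ to all other reals. This is a $\boldsymbol\Delta^1_3$ prewellordering of length $\kappa$, which proves (b).

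**Proof of (a).** Let $A$ be definable in $L(\mathbb R)$ from a real $a$ and ordinals. Fix a successor level $\beta$ with $a\in L[G][g\restriction\beta]$, and put $W=W_\beta$ and $\mathcal Q=\mathcal Q_\beta$. We shall present the reals of $V^*$ as those of a Lévy collapse of $W$. The cardinal $\lambda$ is regular but not inaccessible in $W$, so we include the details of Solovay's argument that are affected.

*Small extensions.* Let $\delta>\beta$ be a successor level and let $x\in L[G][g\restriction\delta]$ be a real. By Lemma 4, $x$ has a $\mathcal Q\times\operatorname{Col}(\omega,{<}\delta)$-name in $W$ mentioning at most $\delta$ members of $\mathcal Q$. In $W$ we have $\delta^\beta=\delta$. So these members, and $\mathcal Q$ itself, belong to an elementary submodel $Y$ of a large $H_\chi^W$ which has size $\delta$ and is closed under $\beta$-sequences.

Each maximal antichain of $\mathcal Q\cap Y$ has size at most $\beta$. It therefore belongs to $Y$ and is maximal in $\mathcal Q$. Thus $\mathcal Q\cap Y$ is a complete suborder. It follows that $x\in W[k]$ for some $k\in L[G][g\restriction\delta]$ that is generic over $W$ for a forcing of size at most $\delta$.

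For $a$ itself we can use $(\mathcal Q\cap Y)\times\operatorname{Col}(\omega,{<}\beta)$ with $|Y|=\beta^+$. This forcing has size $\beta^+$ and the $\beta^+$-cc, and $(\beta^+)^\beta=\beta^+$ in $W$. Hence

$(**)$ $W[a]$ has at most $\beta^+$ reals.

*A Lévy collapse with the same reals.* This step adapts a lemma of Woodin (see Bagaria–Bosch [04]). We use the absorption theorem: a forcing of uncountable size $\delta$ that makes $\delta$ countable is equivalent to $\operatorname{Col}(\omega,\delta)$ (Jech [03], Chapter 26).

Force over $V^*$ with the filters $h\in V^*$ that are $\operatorname{Col}(\omega,{<}\delta)$-generic over $W$ for some $\delta<\lambda$, ordered by extension. Suppose we are given such an $h$, a real $x$, and $c\in\operatorname{Col}(\omega,{<}\lambda)$ with $c\restriction\delta\in h$. Since $h$ is hereditarily countable, there is a successor level $\delta'>\max(\beta,\delta)$, above the support of $c$, such that $h,x\in W[k]$ with $k\in L[G][g\restriction\delta']$ as above.

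The $\delta'$-th coordinate $g(\delta')$ of $g$ is generic over $W[k]$. By absorption, $W[k][g(\delta')]=W[h']$ for some $\operatorname{Col}(\omega,{\le}\delta')$-generic $h'\supseteq h$. A finite change to $h'$ ensures that $c\in h'$.

By density, the union $H$ of a generic filter is $\operatorname{Col}(\omega,{<}\lambda)$-generic over $W$, and $W[H]$ contains all reals of $V^*$. Conversely, $\lambda$ is regular in $W$, so each real of $W[H]$ lies in some $W[H\restriction\delta]\subseteq V^*$. The two models thus have the same $L(\mathbb R)$. Regularity is witnessed by reals, so it suffices to prove that $A$ is regular in $W[H]$.

*Regularity.* By absorption, $W[H]$ is a $\operatorname{Col}(\omega,{<}\lambda)$-extension of $W[a,x]$ for each real $x$. It also contains generics over $W[a]$, below any given condition, for every forcing in $W[a]$ of size less than $\lambda$. By homogeneity there is a formula $\psi$, with parameters in $W[a]$, such that
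$$x\in A\iff W[a][x]\models\psi(x).$$

By $(**)$, almost every real is random over $W[a]$, and comeager many are Cohen over $W[a]$. On each of these two sets, the forcing theorem makes the right side equivalent to membership in a Borel set. So $A$ is measurable and has the Baire property.

By $(**)$ again, the Mathias forcing of $W[a]$ has size less than $\lambda$. Choose a condition with empty stem that decides $\psi$ for the generic real, and let $m$ be generic below it. Every infinite subset of $m$ is generic below the same condition (Mathias [77]). Hence $m$ is homogeneous for $A$.

Finally, if $A$ is uncountable, $(**)$ gives some $x\in A\setminus W[a]$. There are then a forcing $S\in W[a]$ of size less than $\lambda$, a name $\dot x$, and a condition $s\in S$ forcing that $\dot x\notin W[a]$ and $W[a][\dot x]\models\psi(\dot x)$.

Let $T$ consist of the families $\langle s_v:v\in2^n\rangle$, $n<\omega$, of extensions of $s$ that decide pairwise incompatible initial segments of $\dot x$. A family $\langle s'_v:v\in2^{n'}\rangle$ is stronger if $n'\ge n$ and $s'_v\le s_{v\restriction n}$ for all $v$. As $|T|<\lambda$, there is a $T$-generic over $W[a]$ in $W[H]$. For each dense open $D\subseteq S$ in $W[a]$, the families contained in $D$ are dense in $T$. So every element of $2^\omega$ determines an $S$-generic filter over $W[a]$. The corresponding values of $\dot x$ form a perfect subset of $A$.

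This establishes (a), and with it the Theorem. $\dashv$

*Proof of Corollary 2.* The $L(\mathbb R)$ of $V^*$ satisfies ZF + DC, and by (a) all its sets of reals are regular. By (b), $\Theta>\kappa$, and since $2^{\aleph_0}=\kappa$ in $V^*$ we have $\Theta\le\kappa^+$. Now $\Theta$ is a cardinal of $L(\mathbb R)$, hence of $L$, so $\Theta=\kappa^+$. For $\Theta=\aleph_{1000}$, take $\kappa=\lambda^{+998}$. $\dashv$

**Remarks.** In $V^*$ we have $\boldsymbol\delta^1_3>2^{\aleph_0}$ and $\Theta=(2^{\aleph_0})^+$, so $\Theta$ is as large as the continuum allows. Regularity cannot be strengthened to $\boldsymbol\Pi^1_1$ determinacy in the Theorem, because Martin showed that $\boldsymbol\delta^1_3\le\omega_3$ when every real has a sharp (see Moschovakis [09]).

Woodin [99] asks whether $\Theta\le\omega_3$ must hold when $L(\mathbb R)$ satisfies AD. We have not answered that question. The Theorem shows that a positive answer would have to use more of determinacy than the four regularity properties considered here.

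**References**

Andretta–Motto Ros [22]. *Souslin quasi-orders and bi-embeddability of uncountable structures*, Mem. Amer. Math. Soc. 277; arXiv:1609.09292.

Bagaria–Bosch [04]. *Solovay models and forcing extensions*, J. Symbolic Logic 69.

Beller–Jensen–Welch [82]. *Coding the Universe*, Cambridge University Press.

David [82]. *A very absolute $\Pi^1_2$ real singleton*, Ann. Math. Logic 23.

Friedman [94]. *A large $\Pi^1_2$ set, absolute for set forcings*, Proc. Amer. Math. Soc. 122.

Friedman [97]. *Coding without fine structure*, J. Symbolic Logic 62.

Friedman–Schrittesser [20]. *Projective measure without projective Baire*, Mem. Amer. Math. Soc. 267; arXiv:1401.6808.

Harrington [77]. *Long projective wellorderings*, Ann. Math. Logic 12.

Jech [03]. *Set Theory*, third edition, Springer.

Mathias [77]. *Happy families*, Ann. Math. Logic 12.

Moschovakis [09]. *Descriptive Set Theory*, second edition, Amer. Math. Soc.

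Solovay [70]. *A model of set-theory in which every set of reals is Lebesgue measurable*, Ann. of Math. 92.

Woodin [99]. *The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal*, de Gruyter.
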